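\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\be{\boldsymbol e}
\newcommand\I{\mathbf I}
\newcommand\rn{\mathsf r_n}
\newcommand\calO{\mathcal O}
\newcommand\TV{\mathrm{TV}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Tr{Tr}

\title{Rate-optimal and robust estimation of a Gaussian location mixture\\ in polynomial time by spectral dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider density estimation for a mixture of $k$ Gaussian distributions in $\R^p$ with a common known covariance matrix. For fixed $k$ and bounded centers, the minimax rate in Hellinger distance is $\sqrt{p/n}$. For $k\ge3$, polynomial-time estimators were only known to reach $(p/n)^{1/4}$, and Doss, Wu, Yang and Zhou left open whether this gap can be closed. We close it for every $k$. Our estimator is itself a mixture of at most $k$ Gaussians. With no assumption on the centers or the weights, and with a fraction $\eps$ of the sample adversarially corrupted, its total variation error is of order $\sqrt{p/n}+\eps\log(1/\eps)$, up to a factor polynomial in $k$. For bounded centers, the same rate holds in Hellinger distance, and its square holds in Kullback--Leibler and $\chi^2$ divergences. The estimator does not take $\eps$ as input and does not split the sample. We also treat the case of an unknown common variance.
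\end{abstract}

\section{Introduction}

Fitting a Gaussian mixture is one of the oldest problems in statistics. When the components overlap, their centers can only be recovered at slow rates (Heinrich and Kahn, 2018; Wu and Yang, 2020). The density, in contrast, can be estimated about as well as in a regular model. This paper deals with the density, in the location model
\[
P_\Gamma=\sum_{j=1}^k w_j\,\mathcal N_p(\theta_j,\I),\qquad \Gamma=\sum_{j=1}^k w_j\delta_{\theta_j},
\]
where $k$ is fixed and $p$ may be as large as the sample size $n$.

The statistical side of the problem is well understood. Doss et al.\ (2023) proved that, for bounded centers, the minimax Hellinger risk is of order $\sqrt{p/n}$. For arbitrary centers, Ashtiani et al.\ (2020) obtained this rate in total variation, up to logarithmic factors. Both estimators require a search that is exponential in $p$.

Tractable estimators have been much less accurate. The standard method projects the data onto the leading principal components (Vempala and Wang, 2004) and searches within this subspace. It gives the rate $(p/n)^{1/4}$, up to logarithmic terms (Acharya et al., 2014; Doss et al., 2023). Doss et al.\ attained $\sqrt{p/n}$ in polynomial time for $k=2$ and left the case $k\ge3$ open. A similar square root appears under contamination: the estimator of Diakonikolas et al.\ (2019) for spherical mixtures has an error of order $\sqrt\eps$, up to logarithms.

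A small example shows what the projection loses. Give equal weights to the three centers $(1,c)$, $(-1,c)$ and $(0,-2c)$, padded with zeros. The second coordinate is uncorrelated with the first and has excess variance $2c^2$, which is below the noise level of the sample covariance matrix when $c\ll(p/n)^{1/4}$. Yet $\E[(X^{(1)2}-1)X^{(2)}]=2c/3$. The direction that is discarded therefore affects the density at order $c$.

Our purpose is to remove both square roots. We start from the observation behind the spectral dimension reduction (SDR) estimator of the mean, due to Bateni, Minasyan and Dalalyan (2022) and going back to Lai et al.\ (2016). Once gross outliers have been removed, the plain sample mean is accurate along the eigenvectors with small eigenvalues. SDR thus keeps these directions and handles them by averaging. Only the few remaining directions need a more elaborate method.

We show that this division of labor extends from a mean to a mixture. On the bottom eigenspace, the density is linear in the centers, up to a remainder of the order of the eigenvalues. The linear term is determined by averages of the bottom coordinates, weighted by bounded functions of the top coordinates. A single spectral bound makes all these averages accurate at once, whatever the outliers are. What is left is a fit whose nonconvex part has $O(k^2)$ parameters.

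\begin{table}[h]
\centering\small
\begin{tabular}{r|ccc}
\toprule
 & Polynomial time & Assumptions on $\Gamma$ & Error for fixed $k$\\
\midrule
Ashtiani et al.\ (2020) & no & none & $\widetilde O(\sqrt{p/n})+\eps$\\
Doss et al.\ (2023) & no & bounded centers & $\sqrt{p/n}$\\
Doss et al.\ (2023) & yes & bounded centers & $\widetilde O((p/n)^{1/4})$\\
Acharya et al.\ (2014) & yes & none & $\widetilde O((p/n)^{1/4})$\\
Diakonikolas et al.\ (2019) & yes & none & $\widetilde O(\sqrt\eps)$ if $n\ge\mathrm{poly}(p/\eps)$\\
Liu and Moitra (2022) & yes & nondegeneracy & $\widetilde O(\eps)$ if $n\ge\mathrm{poly}(p/\eps)$\\
This paper & yes & none & $\sqrt{p/n}+\eps\log(1/\eps)$\\
\bottomrule
\end{tabular}
\caption{Guarantees in the location model. The loss is the Hellinger distance for Doss et al.\ and total variation elsewhere. Rows without $\eps$ concern clean data. Several of these works also allow unknown covariances.}
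\end{table}

The estimator is defined in Section~\ref{sec:2} and its error is stated in Section~\ref{sec:3}. Section~\ref{sec:4} covers an unknown variance, and Section~\ref{sec:5} bounds the running time. The proofs of the error bounds come after the concluding section.

The closest papers are those of Doss et al.\ (2023) and Bateni et al.\ (2022). Compared with the first, we reach the optimal rate in polynomial time for all $k$ and allow outliers. In total variation, we also allow unbounded centers. From the second we take the splitting of the space and the use of averages on its bottom part. We do not take its recursion on the dimension, which costs a logarithmic factor in $p$. We use a soft filter instead, in the style of Diakonikolas, Kane and Pensia (2020), with scores whitened on the top eigenspace as in Diakonikolas et al.\ (2021). The final fit is a minimum distance estimator in the sense of Yatracos (1985).

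\medskip
\textit{Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the $L^1$ norm. Distributions are identified with their densities, and $P_\Gamma$ is defined by the same formula for any finite measure $\Gamma$. For a subspace $V$, $\Pi_V$ is the orthogonal projection and $\varphi_V$ is the standard Gaussian density on $V$. The letter $\be$ always denotes a unit vector. We set $\sgn t=1$ for $t>0$ and $\sgn t=-1$ otherwise. The function $\varrho(t)=t\log(e/t)$, with $\varrho(0)=0$, is increasing and subadditive on $[0,1]$, and satisfies $t\le\varrho(t)\le2\sqrt t$. The letters $C$ and $c$ stand for universal constants that may change from line to line.

\section{Adversarially corrupted mixtures and spectral dimension reduction}\label{sec:2}

A known invertible covariance matrix can be turned into the identity by a linear map, which leaves our loss functions unchanged. We therefore work with the following model.

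\begin{definition}
Let $\Gamma^*=\sum_{j=1}^kw_j^*\delta_{\theta_j}$ be a probability measure on $\R^p$. We call $X_1,\dots,X_n$ a corrupted sample from $P_{\Gamma^*}$ if it is defined on the same probability space as independent vectors $Y_1,\dots,Y_n$ with distribution $P_{\Gamma^*}$. The set of outliers is $\calO=\{i:X_i\ne Y_i\}$ and the contamination rate is $\eps=|\calO|/n$.
\end{definition}

Both $\calO$ and the values of the outliers may depend arbitrarily on $Y_1,\dots,Y_n$. The inputs of the estimator are the data, the integer $k\le n$, and a bound $R\in(0,\infty]$ on the norms of the centers. The value $R=\infty$ is allowed; a finite $R$ is only needed in Theorem~\ref{thm:2}.

\subsection{Choice of the weights and of the subspace}

Set $m=25k$. If $p\le m$, we take $\omega=(1,\dots,1)$ and $V=\R^p$. Otherwise, for $\omega\in[0,1]^n$, define
\[
S_\omega=\frac1n\sum_{i=1}^n\omega_iX_iX_i^\top,\qquad \kappa_\omega=1-\frac1n\sum_{i=1}^n\omega_i,
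\]
and let $\lambda_\omega$ be the $m$-th largest eigenvalue of $S_\omega-\I$. We proceed as follows.

\begin{enumerate}
\item Start a list $\Omega$ with the vectors $(0,\dots,0)$ and $(1,\dots,1)$.
\item For each $t=1,\dots,n$, reset $\omega=(1,\dots,1)$ and repeat the following while $\lambda_\omega>0$ and $\sum_i\omega_i\ge t$.
\begin{enumerate}
\item Compute the top $m$ eigenpairs $(\lambda_l,\be_l)$ of $S_\omega-\I$. Set $Q=\sum_{l\le m}\lambda_l^{-1}\be_l\be_l^\top$ and $\tau_i=X_i^\top QX_i$.
\item Sort the indices with $\omega_i>0$ by decreasing $\tau_i$. Let $T$ be the shortest initial segment with $\sum_{i\in T}\omega_i\ge t$.
\item For $i\in T$, multiply $\omega_i$ by $1-\tau_i/\max_{i'\in T}\tau_{i'}$. Add the new $\omega$ to $\Omega$.
\end{enumerate}
\item Select $\omega\in\Omega$ minimizing $\Psi(\omega)=\max(\lambda_\omega,0)+\varrho(\kappa_\omega)$. Let $V$ be the span of the top $m$ eigenvectors of $S_\omega-\I$.
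\end{enumerate}

The largest score is positive because $\Tr(QS_\omega)>0$. Each pass through (c) sets one more weight to zero, so $\Omega$ has at most $n^2+2$ elements.

\subsection{Choice of the averages}

Write $y_i=\Pi_VX_i$ and $z_i=\Pi_{V^\perp}X_i$. Let $\mathcal H$ be the set of functions on $V$ of the form
\begin{equation}\label{eq:h}
h=\sum_{l=1}^{2k}c_l\,\varphi_V(\cdot-u_l),\qquad c_l\in\R,\ u_l\in V.
\end{equation}
With $G$ standard Gaussian on $V$ and $s=1/(640k^3)$, we attach to $h$ the test function $f_h(y)=\E[\sgn h(y+sG)]$ and the two averages
\[
\widehat a_h=\frac1n\sum_{i=1}^n\omega_if_h(y_i)\in\R,\qquad
\widehat b_h=\frac1n\sum_{i=1}^n\omega_if_h(y_i)\,z_i\in V^\perp.
\]
For a measure $\Gamma=\sum_jw_j\delta_{u_j+v_j}$ with $u_j\in V$ and $v_j\in V^\perp$, set $\mu_h(u)=\E[f_h(u+G)]$ and
\[
a_h(\Gamma)=\sum_jw_j\mu_h(u_j),\qquad b_h(\Gamma)=\sum_jw_j\mu_h(u_j)v_j,\qquad \Lambda(\Gamma)=\sum_jw_j|v_j|^2 .
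\]
The first two quantities are the population versions of $\widehat a_h$ and $\widehat b_h$.

\subsection{Choice of the mixture}

Take a grid of $n^{O(k)}$ points of $V$ that is a $1/n$-net of the union of the balls with centers $y_i$ and radius $2\sqrt n$. Let $\mathcal U$ be the set of its points of norm at most $R+1$. Let $\mathcal H_n$ consist of the functions \eqref{eq:h} with $u_l\in\mathcal U$ and $c_l\in n^{-1}\mathbb Z\cap[-1,1]$. The set $\mathcal G$ of candidates consists of the measures $\sum_jw_j\delta_{u_j+v_j}$ with at most $k$ terms such that
\[
w_j\in n^{-1}\mathbb N,\quad \sum_jw_j\le1,\quad u_j\in\mathcal U,\quad v_j\in V^\perp,\quad w_j|v_j|^2\le1,\quad |v_j|\le R .
\]
We minimize over $\mathcal G$, to within $1/n$, the criterion
\begin{equation}\label{eq:L}
L(\Gamma)=\Lambda(\Gamma)+\max_{h\in\mathcal H_n}\Big\{|\widehat a_h-a_h(\Gamma)|+|\widehat b_h-b_h(\Gamma)|\Big\}.
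\end{equation}
Call the result $\widetilde\Gamma$. The estimator $\widehat\Gamma$ is $\widetilde\Gamma$ divided by its total mass. If this mass is zero, or if $\mathcal U$ is empty, we set $\widehat\Gamma=\delta_0$.

\section{Bounds on the error of the estimator}\label{sec:3}

For $\delta\in(0,1/2]$, define
\[
\rn=\sqrt{\frac{(p+k^6)\log(2k)+\log(1/\delta)}{n}} .
\]
The estimator does not depend on $\delta$, so the next result holds at every confidence level.

\begin{theorem}\label{thm:1}
Let $\Gamma^*$ be any probability measure with at most $k$ atoms, all of norm at most $R\in(0,\infty]$. Let $X_1,\dots,X_n$ be a corrupted sample from $P_{\Gamma^*}$ with contamination rate $\eps$. For every $\delta\in(0,1/2]$, with probability at least $1-\delta$,
\[
\TV(P_{\widehat\Gamma},P_{\Gamma^*})\le Ck^{3/2}\big(\rn+\eps\log(e/\eps)\big).
\]
\end{theorem}

For $k=1$, the minimax risk is already of order $\min(1,\sqrt{p/n}+\eps)$; see Chen et al.\ (2018). For fixed $k$, the dependence on $p$ and $n$ is therefore optimal, with no logarithmic loss. The dependence on $\eps$ is optimal up to the factor $\log(e/\eps)$. Some such factor is expected: even for $k=1$, statistical query algorithms of polynomial complexity cannot achieve an error $o(\eps\sqrt{\log(1/\eps)})$ (Diakonikolas, Kane and Stewart, 2017).

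In terms of sample size, an error $\alpha$ is reached on clean data with $O(k^3(p+k^6)\log(2k)/\alpha^2)$ observations. The bound of Acharya et al.\ (2014) scales as $p/\alpha^4$, up to logarithms.

We turn to the setting of Doss et al.\ (2023). Let $H^2(P,P')=\int(\sqrt P-\sqrt{P'})^2$, and recall that $H^2\le\mathrm{KL}\le\chi^2$.

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, assume that $R<\infty$ and that $\eps\le\bar\eps$ almost surely. There is a constant $C_{k,R}$, depending only on $k$ and $R$, such that
\[
\E\big[\chi^2(P_{\Gamma^*}\,\|\,P_{\widehat\Gamma})\big]\le C_{k,R}\Big(\frac pn+\bar\eps^{\,2}\log^2(e/\bar\eps)\Big).
\]
In particular, on clean data, $\E[H^2(P_{\Gamma^*},P_{\widehat\Gamma})]\le C_{k,R}\,p/n$.
\end{theorem}

For $p\le n$, the last bound matches the minimax rate. Together with Proposition~\ref{prop:time} below, it answers the question of Doss et al.\ for every $k$.

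\section{The case of unknown variance}\label{sec:4}

Let $P_{\Gamma,\sigma}=\sum_jw_j\mathcal N_p(\theta_j,\sigma^2\I)$. When $\sigma$ is unknown, we run the estimator for polynomially many values of $\sigma$ and select one of the outputs on held-out data. This step needs independent observations, but their common distribution may be arbitrary.

\begin{theorem}\label{thm:3}
Let $p,k\le n$, and let $X_1,\dots,X_{2n}$ be independent with any distribution $P$ on $\R^p$. Let $\eps_0$ be the infimum of $\TV(P,P_{\Gamma,\sigma})$ over $\sigma>0$ and probability measures $\Gamma$ with at most $k$ atoms. There is a randomized estimator $\widehat P$ of the form $P_{\Gamma,\sigma}$, with at most $k$ components and computed from the data and $k$ in time $n^{O(k^2)}$, such that with probability at least $1-\delta$,
\[
\TV(\widehat P,P)\le Ck^{3/2}\big(\rn+\eps_0\log(e/\eps_0)\big)+C\sqrt{\frac{\log n}{n}} .
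\]
\end{theorem}

\section{Computational cost}\label{sec:5}

We count operations on real numbers. Elementary functions and rounding have unit cost, and the spectral decomposition of a $p\times p$ matrix costs $O(p^3)$.

\begin{proposition}\label{prop:time}
For $2\le n$ and $k\le n$, the estimator $\widehat\Gamma$ can be computed deterministically in time $\mathrm{poly}(p)\,n^{O(k^2)}$.
\end{proposition}

\begin{proof}
Computing $\omega$ and $V$ takes $O(n^2)$ spectral decompositions. There are $n^{O(k^2)}$ functions in $\mathcal H_n$ and $n^{O(k^2)}$ choices of $(w_j,u_j)_{j\le k}$.

Each number $f_h(y_i)$ or $\mu_h(u)$ is a Gaussian average of $\sgn h$ in dimension at most $m$. On any line, $h$ is a positive function times a sum of at most $2k$ real exponentials. The set $\{h>0\}$ thus meets the line in at most $2k$ intervals. Replace the Gaussian coordinates, one at a time, by an $N$-point distribution within Kolmogorov distance $1/N$ of $\mathcal N(0,1)$. This changes the average by at most $8km/N$. Hence each of these numbers can be computed to precision $\gamma=1/(20kn)$ in time $n^{O(k)}$.

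Since $\Psi(\omega)\le\Psi(0)=1$, we have $\be^\top S_\omega\be\le2$ for $\be\in V^\perp$. On $\mathcal G$, we have $\sum_jw_j|v_j|\le\sqrt k$. The numerical errors therefore change $L$ by at most $(2+\sqrt2+\sqrt k)\gamma\le1/(4n)$.

For fixed $(w_j,u_j)_{j\le k}$, the criterion is convex and $O(\sqrt k)$-Lipschitz in the variables $\sqrt{w_j}\,v_j$. These range over a product of $k$ balls of radius at most one. The projected subgradient method reaches precision $1/(2n)$ in $O(k^2n^2)$ steps.
\end{proof}

\section{Summary, related work and open questions}

For a fixed number of components, density estimation in the Gaussian location model has no gap between the statistical and the computational rate. This holds in total variation for arbitrary centers and in Hellinger distance for bounded ones. Adversarial outliers add a term that is free of the dimension and nearly linear in their proportion.

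Other work pursues different goals. Diakonikolas and Kane (2020) reduce the dependence of the running time on $k$ to a quasi-polynomial one, with a sample size that is not rate-optimal. Bakshi et al.\ (2022) and Liu and Moitra (2022) robustly learn mixtures with arbitrary covariances from polynomially many observations. Jung and Gao (2026) compare total variation and Hellinger distances for general Gaussian location mixtures and analyze a robust estimator that is not tractable.

Several questions remain. Our components share one covariance matrix, and we do not treat spherical components with different variances. We do not claim that the powers of $k$ in Theorem~\ref{thm:1} are optimal, and the exponent $k^2$ makes the last step of the algorithm impractical as it stands. Finally, we do not know the best Hellinger rate that is attainable in polynomial time when the centers are unbounded.

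\section{Proof of Theorem~\ref{thm:1}}

Set $\eta=\rn+\varrho(\eps)$. Since the total variation distance is at most one, we may assume that $k^{3/2}\rn\le c$ for a small universal constant $c$. For the same reason, we only need to consider outcomes with $k^{3/2}\eta\le c$.

\subsection{Linearizing the density on the bottom eigenspace}

For $\Gamma=\sum_jw_j\delta_{u_j+v_j}$ as above, define on $V$ the functions
\[
\pi_\Gamma=\sum_jw_j\varphi_V(\cdot-u_j),\qquad g_\Gamma=\sum_jw_j\varphi_V(\cdot-u_j)\,v_j .
\]
Then $a_h(\Gamma)=\int f_h\pi_\Gamma$ and $b_h(\Gamma)=\int f_hg_\Gamma$.

\begin{lemma}\label{lem:lin}
If $\Gamma$ and $\Gamma'$ are nonnegative measures with at most $k$ atoms each, then
\[
\|P_\Gamma-P_{\Gamma'}\|_1\le\|\pi_\Gamma-\pi_{\Gamma'}\|_1+\sqrt{2k}\sup_{\be\in V^\perp}\|\be^\top(g_\Gamma-g_{\Gamma'})\|_1+\Lambda(\Gamma)+\Lambda(\Gamma').
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{V^\perp}$. Taylor's formula gives
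\[
\varphi(z-v)-\varphi(z)(1+v^\top z)=\int_0^1(1-t)\big\{(v^\top(z-tv))^2-|v|^2\big\}\varphi(z-tv)\,dt ,
\]
and the right-hand side has $L^1$ norm at most $|v|^2$. Hence $P_\Gamma$ is within $L^1$ distance $\Lambda(\Gamma)$ of the function $(y,z)\mapsto\varphi(z)\{\pi_\Gamma(y)+z^\top g_\Gamma(y)\}$. The same holds for $\Gamma'$.

The function $g_\Gamma-g_{\Gamma'}$ takes its values in a subspace $W$ of dimension at most $2k$. If $Z$ has density $\varphi$, the difference of the two linear terms has $L^1$ norm
\[
\E\|Z^\top(g_\Gamma-g_{\Gamma'})\|_1\le\E|\Pi_WZ|\,\sup_{\be\in V^\perp}\|\be^\top(g_\Gamma-g_{\Gamma'})\|_1 .
\]
It remains to note that $\E|\Pi_WZ|\le\sqrt{2k}$.
\end{proof}

\subsection{Bounding the $L^1$ norm by smooth test functions}

The subspace $V$ depends on the data and on the adversary. To obtain deviation bounds that are uniform in $V$, we need Lipschitz test functions. We check here that smoothing loses only a factor two. The first lemma is a Nikolskii-type inequality for shift-invariant spaces; see Borwein and Erd\'elyi (2006).

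\begin{lemma}\label{lem:nik}
If $F(t)=\sum_{l=1}^{2k}c_le^{\alpha_lt}$ with real $c_l$ and $\alpha_l$, then $|F(0)|\le k\int_{-2}^2|F|$.
\end{lemma}

\begin{proof}
Endow the span $E$ of the functions $e^{\alpha_lt}$ with the norm of $L^1[-1,1]$. By Auerbach's lemma, $E$ has a basis $(F_l)$ of unit vectors whose coordinate functionals have norm one. Since $\int_{-1}^1\sum_l|F_l|\le2k$, some $t_1\in[-1,1]$ satisfies $\sum_l|F_l(t_1)|\le k$. Thus $|\bar F(t_1)|\le k\int_{-1}^1|\bar F|$ for all $\bar F\in E$. Apply this to $\bar F=F(\cdot-t_1)$, which belongs to $E$.
\end{proof}

\begin{lemma}\label{lem:test}
Every $h\in\mathcal H$ satisfies $\|h\|_1\le2\int f_hh$.
\end{lemma}

\begin{proof}
Restrict $h$ to a line, parametrized at unit speed from any of its points. The restriction has the form $\bar h(t)=e^{-t^2/2}F(t)$, with $F$ as in Lemma~\ref{lem:nik}. Therefore $|\bar h(0)|\le ke^2\int|\bar h|$. As the base point is arbitrary, $\sup|\bar h|\le8k\int|\bar h|$.

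The derivative of $\bar h$ is $e^{-t^2/2}\sum_lc_l(\alpha_l-t)e^{\alpha_lt}$. By Rolle's theorem, an exponential polynomial of this form has at most $4k-1$ real zeros, unless it vanishes identically. So $\bar h$ has at most $4k$ intervals of monotonicity, and
\[
\int|\bar h'|\le8k\sup|\bar h|\le64k^2\int|\bar h| .
\]
Integrating over parallel lines, we get $\|h-h(\cdot-a)\|_1\le64k^2|a|\,\|h\|_1$ for every $a\in V$.

Let $h_s=\E[h(\cdot-sG)]$. Since $\E|G|\le5\sqrt k$, we have $\|h-h_s\|_1\le320k^{5/2}s\|h\|_1\le\|h\|_1/2$. Finally, $\int f_hh=\int(\sgn h)\,h_s\ge\|h\|_1-\|h-h_s\|_1$.
\end{proof}

\subsection{Bounding the random fluctuations}

Write $Y_i=\theta_{J_i}+\xi_i$, where the labels $J_i$ are independent of the standard Gaussian vectors $\xi_i$. Let $G_j=\{i:J_i=j\}$ and $n_j=|G_j|$. Let $\bar\xi_j$ be the mean of the $\xi_i$ over $G_j$, taken to be zero if $G_j$ is empty.

Let $\mathcal F_p$ be the class of functions on $\R^p$ of the form
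\[
f(x)=\E\Big[\sgn\sum_{l=1}^{2k}c_le^{\alpha_l^\top(x+s\xi)}\Big],\qquad c_l\in\R,\ \alpha_l\in\R^p,\ \xi\sim\mathcal N_p(0,\I).
\]
This class is deterministic and invariant under translations. It contains $f_h\circ\Pi_V$ for every $V$ and every $h\in\mathcal H$. Let $\mathcal L$ consist of the constant function $1$ and the linear forms $x\mapsto\be^\top x$.

We use two results from the literature.
\begin{itemize}
\item Suppose that membership in a family of sets with $w$ real parameters can be decided by $t$ arithmetic operations, comparisons and exponentiations, of which at most $q\ge1$ are exponentiations. Then its VC dimension is $O(w^2q^2+wq(t+\log(wq)))$. This is Theorem~8.14 of Anthony and Bartlett (1999), based on Karpinski and Macintyre (1997).
\item A family of sets of VC dimension $v$ has, for every probability measure and every $t\in(0,1)$, a $t$-net in $L^1$ of size at most $e(v+1)(2e/t)^v$ (Haussler, 1995).
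\end{itemize}

\begin{lemma}\label{lem:chain}
Let $D=k(p+k^6)\log(2k)$ and $x\ge1$. If $\xi_1,\dots,\xi_N$ are independent standard Gaussian vectors, then with probability at least $1-e^{-x}$,
\[
\sup_{f\in\mathcal F_p,\ \ell\in\mathcal L}\Big|\sum_{i=1}^N\big\{(f\ell)(\xi_i)-\E(f\ell)(\xi)\big\}\Big|\le C\big(\sqrt{N(D+x)}+D+x\big).
\]
\end{lemma}

\begin{proof}
Let $q=\min(2k,p)$. Each $f\in\mathcal F_p$ can be written as $f_0(A\,\cdot)$, where $f_0\in\mathcal F_q$ and $A$ is a $q\times p$ matrix with orthonormal rows. The function $f_0$ is bounded by one and is $(1/s)$-Lipschitz. Fix $t\in(0,1]$.

We first cover $\mathcal F_q$. Its elements are convolutions $\chi*\phi$, where $\phi$ is the density of $\mathcal N_q(0,s^2\I)$ and $\chi$ is the sign of an exponential sum. The sets $\{\chi=1\}$ have $O(k^2)$ parameters and are decided by $O(k^2)$ operations, including $2k$ exponentiations. Their VC dimension is thus $O(k^6)$.

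Let $\bar\phi(y')=\sup\{\phi(y-y'):y\in[-2/t,2/t]^q\}$. This is a product function, and $\int\bar\phi\le(1+2/(st))^q$. For $|y|\le2/t$ we have $|(\chi-\chi')*\phi|(y)\le\int|\chi-\chi'|\bar\phi$. Apply Haussler's bound to the probability measure proportional to $\bar\phi$. It gives a subset of $\mathcal F_q$, of log-cardinality at most $Ck^7\log(2k/t)$, in which each $f_0$ has an approximant $f_0'$ with $|f_0-f_0'|\le t$ on $\{|y|\le2/t\}$. Since $|f_0-f_0'|\le2$ everywhere,
\[
|f_0(y)-f_0'(y)|\le t(1+|y|)\qquad\text{for all }y\in\R^q.
\]

Next, take an $st$-net of the matrices $A$ in Frobenius norm and a $t$-net of the unit sphere. Their log-cardinalities are at most $Ckp\log(2k/t)$. With the corresponding approximants $A'$ and $\ell'$, and with $f'=f_0'(A'\,\cdot)$,
\begin{equation}\label{eq:incr}
|f\ell-f'\ell'|(\xi)\le|\ell-\ell'|(\xi)+|\ell'(\xi)|\Big\{\frac{|(A-A')\xi|}{s}+t(1+|A'\xi|)\Big\}.
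\end{equation}
The sub-Gaussian norm of $|B\xi|$ is at most $C$ times the Frobenius norm of $B$. The right-hand side of \eqref{eq:incr} therefore has sub-exponential norm at most $Ct\sqrt k$.

Taking $t=2^{-l}/\sqrt k$ for $l=0,1,\dots$, we obtain approximants $F_l$ of $F=f\ell$. They range over sets of log-cardinality at most $CD(l+1)$. By \eqref{eq:incr}, they converge to $F$ pointwise and in mean. With $F_{-1}=0$, the variable $(F_l-F_{l-1})(\xi)$ has sub-exponential norm at most $C2^{-l}$.

Set $x_l=C(D(l+1)+x)$. By Bernstein's inequality and a union bound, with probability at least $1-2^{-l-1}e^{-x}$, the centered sums of all possible increments $F_l-F_{l-1}$ are at most $C2^{-l}(\sqrt{Nx_l}+x_l)$ in absolute value. Summing over $l$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:event}
With probability at least $1-\delta$, the following five statements hold.
\begin{itemize}
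\item[\rm(E1)] $\|n^{-1}\sum_i\xi_i\xi_i^\top-\I\|\le C\rn$ and $\max_i|\xi_i|\le2\sqrt n$.
\item[\rm(E2)] For all $a\in[0,1]^n$, $\|n^{-1}\sum_ia_i\xi_i\xi_i^\top\|\le C(\rn+\varrho(\bar a))$, where $\bar a=n^{-1}\sum_ia_i$.
\item[\rm(E3)] $\|n^{-1}\sum_jn_j\bar\xi_j\bar\xi_j^\top\|\le C\rn$.
\item[\rm(E4)] $\sum_j|n_j/n-w_j^*|\le C\rn$.
\item[\rm(E5)] $n^{-1}\sum_j\sup_{f\in\mathcal F_p,\,\ell\in\mathcal L}\big|\sum_{i\in G_j}\{(f\ell)(\xi_i)-\E(f\ell)(\xi)\}\big|\le Ck\rn$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=\log(8/\delta)$. An $N\times p$ standard Gaussian matrix has largest singular value above $\sqrt N+\sqrt p+t$ with probability at most $e^{-t^2/2}$. The same bound holds for its smallest singular value being below $\sqrt N-\sqrt p-t$ (Vershynin, 2012, Corollary~5.35). This yields the first part of (E1), which implies the second since $\rn$ is small. It also yields (E3), because given the labels, the nonzero vectors $\sqrt{n_j}\,\bar\xi_j$ are independent and standard Gaussian.

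For (E2), apply the upper bound to every subset of size $q$ of the sample, with $t^2=2x+4q\log(en/q)$. The total probability of failure over all $q\ge1$ is at most $e^{-x}\sum_{q\ge1}e^{-q}\le e^{-x}$. Outside this event, each subset of size $q$ has $\|n^{-1}\sum\xi_i\xi_i^\top\|\le C(\rn^2+\varrho(q/n))$. For a fixed $\be$, the sum $\sum_ia_i(\be^\top\xi_i)^2$ is at most the sum of the $q=\lceil n\bar a\rceil$ largest terms $(\be^\top\xi_i)^2$. Moreover, $\varrho(q/n)\le\varrho(\bar a)+2/\sqrt n$.

The left-hand side of (E4) has mean at most $\sqrt{k/n}$, and McDiarmid's inequality gives the claim.

For (E5), condition on the labels and apply Lemma~\ref{lem:chain} to each group, with $x+\log k$ in place of $x$. Summing over $j$ gives the bound $C\sqrt{k(D+x)/n}+Ck(D+x)/n$, which is at most $Ck\rn$.
\end{proof}

From now on we work on this event. It involves only the clean sample, and the rest of the proof is deterministic.

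\subsection{Bounding the spectrum of the reweighted sample}

For $\omega\in[0,1]^n$, let $\omega_i'=\omega_i$ if $i\notin\calO$ and $\omega_i'=0$ otherwise. Then $\sum_i(1-\omega_i')\le n(\kappa_\omega+\eps)$. Define
\[
w_j^\omega=\frac1n\sum_{i\in G_j}\omega_i',\qquad \Gamma_\omega=\sum_jw_j^\omega\delta_{\theta_j},\qquad M_\omega=\sum_jw_j^\omega\theta_j\theta_j^\top .
\]
We split $S_\omega=A_\omega+B_\omega$, where $A_\omega=n^{-1}\sum_i\omega_i'Y_iY_i^\top$ comes from the inliers and $B_\omega\succeq0$ from the outliers. The matrix $M_\omega$ has rank at most $k$, but its norm may be arbitrarily large.

\begin{lemma}\label{lem:signal}
There is a universal constant $C_1$ such that, for all $\omega\in[0,1]^n$,
\[
\tfrac12M_\omega-\beta_\omega\I\preceq A_\omega-\I\preceq\tfrac32M_\omega+\beta_\omega\I,\qquad
\beta_\omega=C_1\big(\eta+\varrho(\kappa_\omega)\big).
\]
\end{lemma}

\begin{proof}
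Fix $\be$, and set $\zeta_i=\be^\top\xi_i$, $N_j=nw_j^\omega$ and $t_j=\sum_{i\in G_j}\omega_i'\zeta_i$. Then
\[
\be^\top(A_\omega-\I-M_\omega)\be=\Big(\frac1n\sum_i\omega_i'\zeta_i^2-1\Big)+\frac2n\sum_j(\be^\top\theta_j)\,t_j .
\]
By (E1) and (E2), the first term is at most $C(\eta+\varrho(\kappa_\omega))$ in absolute value. The second is at most
\[
\frac12\be^\top M_\omega\be+\frac2n\sum_{j:N_j>0}\frac{t_j^2}{N_j}
\]
in absolute value. We bound the last sum in two cases.

If $N_j\ge n_j/2$, write $t_j=n_j\be^\top\bar\xi_j-\sum_{i\in G_j}(1-\omega_i')\zeta_i$. The Cauchy--Schwarz inequality and $n_j-N_j\le N_j$ give
\[
\frac{t_j^2}{N_j}\le4n_j(\be^\top\bar\xi_j)^2+2\sum_{i\in G_j}(1-\omega_i')\zeta_i^2 .
\]
If $N_j<n_j/2$, we use $t_j^2/N_j\le\sum_{i\in G_j}\omega_i'\zeta_i^2$. The total weight of such groups is at most $\sum_j(n_j-N_j)\le n(\kappa_\omega+\eps)$.

By (E2) and (E3), the two cases together contribute at most $C(\eta+\varrho(\kappa_\omega))$.
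\end{proof}

\begin{proposition}\label{prop:spec}
The weights $\omega$ and the subspace $V$ chosen by the algorithm satisfy
\[
\varrho(\kappa_\omega)\le C\eta,\qquad \|\Pi_{V^\perp}B_\omega\Pi_{V^\perp}\|\le C\eta,\qquad \Lambda(\Gamma_\omega)\le Ck\eta .
\]
\end{proposition}

\begin{proof}
There is nothing to prove if $p\le m$. Otherwise, call a weight vector \emph{safe} if
\[
\sum_{i\notin\calO}(1-\omega_i)\le\sum_{i\in\calO}(1-\omega_i).
\]
A safe vector has $\kappa_\omega\le2\eps$. Choose $\beta=C\eta$ large enough that $\beta_\omega\le\beta$ for all safe $\omega$, and that the right-hand side of (E2) is at most $\beta$ whenever $\bar a\le2\eps$. We show that $\Omega$ contains a safe vector with $\lambda_\omega\le10\beta$.

Let $\omega$ be safe with $\lambda_\omega>10\beta$. Then $\beta\|Q\|\le1/10$ and $\beta\Tr Q\le m/10=2.5k$. Also, $Q^{1/2}(S_\omega-\I)Q^{1/2}$ is a projection of rank $m$. Lemma~\ref{lem:signal} gives $M_\omega\preceq2(S_\omega-\I+\beta\I)$, so that $\|Q^{1/2}M_\omega Q^{1/2}\|\le2.2$. Since $M_\omega$ has rank at most $k$, it follows that $\Tr(QM_\omega)\le2.2k$. The upper bound of Lemma~\ref{lem:signal} now yields
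\begin{equation}\label{eq:out}
\frac1n\sum_{i\in\calO}\omega_i\tau_i=m-\Tr\big(Q(A_\omega-\I)\big)\ge25k-3.3k-2.5k=19.2k .
\end{equation}
In particular $\calO$ is not empty. If there are no outliers, the vector $(1,\dots,1)$ therefore has the required property.

Otherwise, consider the loop with $t=|\calO|$, at a step where $\omega$ is safe and $\lambda_\omega>10\beta$. The update is performed, since $\sum_i\omega_i\ge n-2t\ge t$. The set $T$ has weight at most $t+1\le2\eps n$. For an inlier, $\tau_i\le2\theta_{J_i}^\top Q\theta_{J_i}+2\xi_i^\top Q\xi_i$. Hence, by (E2),
\begin{equation}\label{eq:in}
\frac1n\sum_{i\in T\setminus\calO}\omega_i\tau_i\le2\Tr(QM_\omega)+2\beta\Tr Q\le9.4k .
\end{equation}
The set $T$ carries the largest scores and has at least as much weight as $\calO$. Thus $\sum_{i\in T}\omega_i\tau_i\ge\sum_{i\in\calO}\omega_i\tau_i$. Combining this with \eqref{eq:out} and \eqref{eq:in}, we get
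\[
\frac1n\sum_{i\in T\cap\calO}\omega_i\tau_i\ge9.8k\ge\frac1n\sum_{i\in T\setminus\calO}\omega_i\tau_i .
\]
The update thus removes at least as much weight from the outliers as from the inliers, and the new vector is safe. The initial vector is safe and the loop is finite, so it reaches a safe vector with $\lambda_\omega\le10\beta$.

This vector has $\Psi\le10\beta+2\varrho(\eps)\le C\eta$. The selected $\omega$ therefore satisfies $\lambda_\omega\le C\eta$ and $\varrho(\kappa_\omega)\le C\eta$, so that $\beta_\omega\le C\eta$. By Lemma~\ref{lem:signal},
\[
\tfrac12M_\omega+B_\omega\preceq S_\omega-\I+\beta_\omega\I .
\]
On $V^\perp$, the right-hand side is at most $C\eta\I$. This bounds the restrictions of both $B_\omega$ and $M_\omega$. Finally, $\Lambda(\Gamma_\omega)=\Tr(\Pi_{V^\perp}M_\omega\Pi_{V^\perp})$, and this matrix has rank at most $k$.
\end{proof}

\subsection{Bounding the error of the weighted averages}

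The next result plays the role of Proposition~1 of Bateni et al.\ (2022), which treats the sample mean on the bottom eigenspace. Write $\theta_j=u_j+v_j$ with $u_j\in V$ and $v_j\in V^\perp$. Since $2|v_j|\le|v_j|^2+1$, real numbers $d_j$ with $|d_j|\le2w_j^\omega$ satisfy
\begin{equation}\label{eq:dj}
\Big|\sum_jd_jv_j\Big|\le\Lambda(\Gamma_\omega)+\sum_j|d_j| .
\end{equation}

\begin{proposition}\label{prop:avg}
For every $h\in\mathcal H$, we have $|\widehat a_h-a_h(\Gamma_\omega)|+|\widehat b_h-b_h(\Gamma_\omega)|\le Ck\eta$.
\end{proposition}

\begin{proof}
Let $f=f_h\circ\Pi_V$ and
\[
d_j=\frac1n\sum_{i\in G_j}\omega_i'\{f(Y_i)-\mu_h(u_j)\}.
\]
Clearly $|d_j|\le2w_j^\omega$. The function $f(\theta_j+\cdot)$ belongs to $\mathcal F_p$ and has Gaussian mean $\mu_h(u_j)$. Replacing $\omega_i'$ by $1$ and using (E5), we obtain
\[
\sum_j|d_j|\le Ck\rn+2(\kappa_\omega+\eps)\le Ck\eta .
\]
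This proves the bound on the first term, because $|\widehat a_h-a_h(\Gamma_\omega)|\le\eps+\sum_j|d_j|$.

For the second term, fix $\be\in V^\perp$. Then
\begin{align*}
\be^\top\big(\widehat b_h-b_h(\Gamma_\omega)\big)
={}&\frac1n\sum_{i\in\calO}\omega_if(X_i)\,\be^\top X_i+\sum_jd_j\,\be^\top v_j\\
&+\frac1n\sum_{i=1}^nf(Y_i)\,\be^\top\xi_i-\frac1n\sum_{i=1}^n(1-\omega_i')f(Y_i)\,\be^\top\xi_i .
\end{align*}
We bound the four sums in turn, in absolute value.
\begin{itemize}
\item By the Cauchy--Schwarz inequality and Proposition~\ref{prop:spec}, the first is at most $(\eps\,\be^\top B_\omega\be)^{1/2}\le C\eta$.
\item By \eqref{eq:dj} and Proposition~\ref{prop:spec}, the second is at most $Ck\eta$.
\item For a standard Gaussian $\xi$, the variable $f(\theta_j+\xi)$ depends only on $\Pi_V\xi$. Its product with $\be^\top\xi$ thus has mean zero, and (E5) bounds the third sum by $Ck\rn$.
\item By the Cauchy--Schwarz inequality and (E2), the fourth is at most $C((\kappa_\omega+\eps)\eta)^{1/2}\le C\eta$.\qedhere
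\end{itemize}
\end{proof}

\subsection{Completing the proof}

We first round $\Gamma_\omega$ to a candidate. If $w_j^\omega>0$, then $G_j$ contains an inlier $i$, and $|y_i-u_j|\le2\sqrt n$ by (E1). Hence some $u_j^\circ\in\mathcal U$ is within $1/n$ of $u_j$. Set $w_j^\circ=\lfloor nw_j^\omega\rfloor/n$ and $\Gamma^\circ=\sum_jw_j^\circ\delta_{u_j^\circ+v_j}$. We have $\Lambda(\Gamma^\circ)\le\Lambda(\Gamma_\omega)\le Ck\eta\le1$, so $\Gamma^\circ\in\mathcal G$.

Two unit-variance Gaussian densities are within $L^1$ distance $|u-u'|$ when their means are $u$ and $u'$. The numbers $d_j=w_j^\circ\mu_h(u_j^\circ)-w_j^\omega\mu_h(u_j)$ therefore satisfy $\sum_j|d_j|\le(k+1)/n$, as well as $|d_j|\le2w_j^\omega$. By \eqref{eq:dj} and Proposition~\ref{prop:avg},
\begin{equation}\label{eq:Lsmall}
L(\Gamma^\circ)\le Ck\eta,\qquad\text{and hence}\qquad L(\widetilde\Gamma)\le Ck\eta .
\end{equation}
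In the same way, using (E4),
\begin{equation}\label{eq:close}
\|P_{\Gamma^\circ}-P_{\Gamma^*}\|_1\le\frac{k+1}n+\kappa_\omega+\eps+C\rn\le Ck\eta .
\end{equation}

Now let $h$ be either $\pi_{\widetilde\Gamma}-\pi_{\Gamma^\circ}$ or $\be^\top(g_{\widetilde\Gamma}-g_{\Gamma^\circ})$ for some $\be\in V^\perp$. It has the form \eqref{eq:h}, with centers in $\mathcal U$. Its coefficients lie in $[-1,1]$, since $w_j|v_j|\le(w_j|v_j|^2)^{1/2}\le1$ on $\mathcal G$. Rounding them gives $h'\in\mathcal H_n$ with $\|h-h'\|_1\le2k/n$. By Lemma~\ref{lem:test},
\[
\|h\|_1\le2\int f_{h'}h+\frac{6k}n .
\]
The integral equals $a_{h'}(\widetilde\Gamma)-a_{h'}(\Gamma^\circ)$ in the first case and $\be^\top(b_{h'}(\widetilde\Gamma)-b_{h'}(\Gamma^\circ))$ in the second. In both cases it is at most $L(\widetilde\Gamma)+L(\Gamma^\circ)$. So $\|h\|_1\le Ck\eta$ by \eqref{eq:Lsmall}.

Lemma~\ref{lem:lin}, together with \eqref{eq:Lsmall} and \eqref{eq:close}, now gives
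\[
\|P_{\widetilde\Gamma}-P_{\Gamma^*}\|_1\le Ck^{3/2}\eta .
\]
The total mass of $\widetilde\Gamma$ differs from one by at most this amount. Normalizing therefore at most doubles the error. \qed

\section{Proof of Theorem~\ref{thm:2}}

The estimator does not depend on $\delta$. Integrating the tail bound of Theorem~\ref{thm:1} gives
\[
\E\big[\TV^2(P_{\widehat\Gamma},P_{\Gamma^*})\big]\le C_k\big(p/n+\varrho(\bar\eps)^2\big),
\]
where $C_k$ depends only on $k$. The atoms of $\widehat\Gamma$ have norm at most $2R+1$. The theorem thus follows from the next lemma. Related comparisons between distances appear in Gassiat and van Handel (2014) and Doss et al.\ (2023); we include a direct proof.

\begin{lemma}
Let $\Gamma$ and $\Gamma'$ be probability measures with at most $k$ atoms each, all of norm at most $R'$. Then $\chi^2(P_\Gamma\|P_{\Gamma'})\le K\|P_\Gamma-P_{\Gamma'}\|_1^2$, where $K$ depends only on $k$ and $R'$.
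\end{lemma}

\begin{proof}
Below, $K$ denotes constants depending only on $k$ and $R'$. Both distributions have the same standard Gaussian factor on the orthogonal complement of the span of the atoms. We may therefore assume $p\le2k$. Write $P_\Gamma-P_{\Gamma'}=\varphi F$, where $\varphi=\varphi_{\R^p}$ and $F(x)=\sum_{l\le2k}c_le^{\alpha_l^\top x}$ with $|\alpha_l|\le R'$.

Applying Lemma~\ref{lem:nik} to each coordinate in turn gives $|F(x)|\le k^p\int_{x+[-2,2]^p}|F|$. Consequently,
\[
\sup_{|x|\le1}|F(x)|\le K\|\varphi F\|_1 .
\]

For a unit vector $\be$, the function $\bar F(t)=F(t\be)$ solves the linear differential equation
\[
\prod_{l=1}^{2k}\Big(\frac d{dt}-\be^\top\alpha_l\Big)\bar F=0,
\]
whose characteristic roots lie in $[-R',R']$. Let $\nu=(\bar F(0),\dots,\bar F^{(2k-1)}(0))$. Gronwall's inequality gives $|\bar F(t)|\le Ke^{Kt}|\nu|$ for $t\ge0$. The supremum of a solution's absolute value on $[0,1]$ is continuous in the roots and in the initial vector, and it is positive when this vector is nonzero. By compactness and homogeneity, $|\nu|\le K\sup_{[0,1]}|\bar F|$.

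Altogether, $|F(x)|\le Ke^{K|x|}\|\varphi F\|_1$ on $\R^p$. Since $P_{\Gamma'}(x)\ge\varphi(x)e^{-R'|x|-R'^2/2}$, we conclude that
\[
\chi^2(P_\Gamma\|P_{\Gamma'})=\int\frac{\varphi^2F^2}{P_{\Gamma'}}\le K\|\varphi F\|_1^2\int e^{K|x|}\varphi(x)\,dx .
\]
The last integral is at most $K$ because $p\le2k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

Let $\mathcal S=\{(1+n^{-2})^z:z\in\mathbb Z\}$. Form a list containing $1$ and all elements of $\mathcal S$ that lie in an interval
\[
\big[\,|X_i-X_{i'}|/(4\sqrt n),\ n|X_i-X_{i'}|\,\big],\qquad i,i'\le n .
\]
The list has $N=O(n^4\log(2n))$ elements. For each $\sigma$ in it, run the estimator of Section~\ref{sec:2} on $X_1/\sigma,\dots,X_n/\sigma$ with $R=\infty$, and rescale the output. Call the resulting mixtures $P_1,\dots,P_N$.

Draw $n$ points from each $P_a$. Return the candidate whose simulated frequencies are closest to those of $X_{n+1},\dots,X_{2n}$, uniformly over the sets $\{P_b>P_{b'}\}$. This is the selection rule of Yatracos (1985); see also Devroye and Lugosi (2001). The running time is $n^{O(k^2)}$ by Proposition~\ref{prop:time}.

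Set $x=\log(8/\delta)$. As before, we may assume that $k^{3/2}(\rn+\varrho(\eps_0))$ is smaller than a small constant. By Pinsker's inequality, moving the standard deviation to a neighboring point of $\mathcal S$ changes a mixture by at most $C\sqrt p/n^2$ in total variation. Hence there are a measure $\Gamma$ and a deterministic $\sigma\in\mathcal S$ with $\TV(P,P_{\Gamma,\sigma})\le\eps_0+C/n$.

Couple each $X_i$, $i\le n$, optimally and independently with $Y_i=\theta_{J_i}+\sigma\xi_i\sim P_{\Gamma,\sigma}$. By Bernstein's inequality, with probability at least $1-e^{-x}$, the contamination rate satisfies $\eps\le2\eps_0+Cx/n$. In that case $\varrho(\eps)\le2\varrho(\eps_0)+C\rn$. By Theorem~\ref{thm:1}, with probability at least $1-\delta/4$, the mixture computed with this value of $\sigma$ is within $Ck^{3/2}(\rn+\varrho(\eps))$ of $P_{\Gamma,\sigma}$.

We check that $\sigma$ is in the list. The largest group $G_j$ contains at least $n/k-\eps n\ge n/(2k)$ inliers. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability at least $1-2e^{-x}$, no interval of length $1/n$ contains the first coordinates of $n/(2k)$ of the vectors $\xi_i$. Also, $\max_i|\xi_i|\le2\sqrt n$ with probability at least $1-e^{-x}$. On these events, two inliers of $G_j$ are at a distance between $\sigma/n$ and $4\sigma\sqrt n$. Thus $\sigma$ is in the list.

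Finally, condition on $X_1,\dots,X_n$. By Hoeffding's inequality, with probability at least $1-e^{-x}$, all the frequencies used in the selection are within $t=C\sqrt{(\log N+x)/n}$ of their means. Let $P_a$ be the selected candidate and $P_b$ any other. Testing on the set $\{P_a>P_b\}$ and using the definition of $P_a$, we get $\TV(P_a,P_b)\le2\TV(P_b,P)+6t$. Therefore
\[
\TV(P_a,P)\le3\min_b\TV(P_b,P)+6t .
\]
The probabilities of failure add up to at most $5e^{-x}+\delta/4\le\delta$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acharya, J., Jafarpour, A., Orlitsky, A. and Suresh, A.~T. (2014). Near-optimal-sample estimators for spherical Gaussian mixtures. \emph{NeurIPS}.

Anthony, M. and Bartlett, P.~L. (1999). \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.

Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. \emph{J. ACM} 67.

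Bakshi, A., Diakonikolas, I., Jia, H., Kane, D., Kothari, P. and Vempala, S. (2022). Robustly learning mixtures of $k$ arbitrary Gaussians. \emph{STOC}.

Bateni, A.-H., Minasyan, A. and Dalalyan, A.~S. (2022). Nearly minimax robust estimator of the mean vector by iterative spectral dimension reduction. arXiv:2204.02323.

Borwein, P. and Erd\'elyi, T. (2006). Nikolskii-type inequalities for shift invariant function spaces. \emph{Proc. Amer. Math. Soc.} 134.

Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46.

Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer.

Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2019). Robust estimators in high dimensions without the computational intractability. \emph{SIAM J. Comput.} 48.

Diakonikolas, I. and Kane, D. (2020). Small covers for near-zero sets of polynomials and learning latent variable models. \emph{FOCS}.

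Diakonikolas, I., Kane, D., Kongsgaard, D., Li, J. and Tian, K. (2021). List-decodable mean estimation in nearly-PCA time. \emph{NeurIPS}.

Diakonikolas, I., Kane, D. and Pensia, A. (2020). Outlier robust mean estimation with subgaussian rates via stability. \emph{NeurIPS}.

Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}.

Doss, N., Wu, Y., Yang, P. and Zhou, H.~H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51.

Gassiat, E. and van Handel, R. (2014). The local geometry of finite mixtures. \emph{Trans. Amer. Math. Soc.} 366.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69.

Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} 46.

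Jung, J. and Gao, C. (2026). Sharp inequalities between total variation and Hellinger distances for Gaussian mixtures. arXiv:2602.03202.

Karpinski, M. and Macintyre, A. (1997). Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks. \emph{J. Comput. System Sci.} 54.

Lai, K.~A., Rao, A.~B. and Vempala, S. (2016). Agnostic estimation of mean and covariance. \emph{FOCS}.

Liu, A. and Moitra, A. (2022). Learning GMMs with nearly optimal robustness guarantees. \emph{COLT}.

Vempala, S. and Wang, G. (2004). A spectral algorithm for learning mixture models. \emph{J. Comput. System Sci.} 68.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48.

Yatracos, Y.~G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13.

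\endgroup
\end{document}
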